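\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Exact Range of Site and Bond Percolation Thresholds\\ on Periodic and Aperiodic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Galam and Mauger argued that one effective coordination number gives both the site and the bond percolation threshold of any lattice within $0.01$. We determine the true relation between the two thresholds. For periodic lattices with at most $q$ bonds per site, multiple bonds allowed, the pairs of thresholds are dense in an explicit region, the same in every dimension $d\ge2$. Every interior point is attained exactly by a limit-periodic lattice. More generally, we characterize all phase diagrams of mixed site--bond percolation. They are governed by two effective variables, and monotonicity in these, together with the Bethe bound, is the only law that the critical curve obeys. The region is also found for lattices without multiple bonds, by a variational formula, and for planar lattices, explicitly. As a consequence we obtain the least possible error of any one-parameter law. For planar lattices sorted into $m$ classes it is $1/(4m)$.
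\end{abstract}

\section{Introduction}

Galam and Mauger [1] proposed to write the percolation thresholds of a lattice with dimension $d$ and coordination number $q$ as
\begin{equation}
p_c=p_0[(d-1)(q-1)]^{-a}d^{\,a'} ,
\end{equation}
where $a'=a$ for bonds and $a'=0$ for sites. In low dimensions the constants $p_0$ and $a$ depend on which of two classes contains the lattice. They later treated $q$ as a fitted number $q_{\rm eff}$ [2]. On 17 lattices, one value reproduced the bond threshold $p_b$ and the site threshold $p_s$ to about $0.01$, and they concluded that every lattice has such a value. In a given dimension, all pairs $(p_b,p_s)$ would then lie near two curves.

Deviations have since been reported [3]. Wierman showed that formulas based on the mean coordination can make large errors [4], and that two lattices can have their site and bond thresholds in opposite orders [5]. In a recent simulation of 23\,396 tilings, $p_s$ varies by up to $0.05$ at fixed $p_b$ [6]. These works do not say which pairs are possible, nor how accurate the best law could be. Both questions are answered here.

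Put
\begin{equation}
f_j(b)=1-(1-b)^j,\qquad k=\lfloor q/2\rfloor,\qquad g(b)=\sqrt{f_k(b)f_{q-k}(b)} .
\end{equation}
We prove that, in each dimension $d\geq2$, the pairs of thresholds of periodic lattices with at most $q$ bonds per site are dense in the region
\begin{equation}
\frac1{q-1}\le p_b\le p_s\le g(p_b). \label{region}
\end{equation}
The inequalities themselves are known. The first is the Bethe bound and the second is Hammersley's [7]. The third is due to Chayes and Schonmann [8], who improved a bound of Grimmett and Stacey [9] and showed their own to be optimal in a certain sense. What is new is the converse: the whole region is filled, by periodic lattices of any dimension. We also prove such a converse for the entire critical curve of mixed percolation. For a single threshold, without periodicity, van den Berg [10] showed that every value in $(0,1)$ occurs.

Section 2 describes the lattices. Section 3 introduces the two variables that replace $q_{\rm eff}$. Section 4 builds lattices with a prescribed phase diagram. The theorems are stated and proved in Section 5, and Section 6 lists what remains open.

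\section{Lattices with non-equivalent sites}

All graphs are connected and locally finite. Two sites may be joined by several bonds, unless the graph is called \emph{simple}. A graph has \emph{coordination at most $q$} if no site has more than $q$ bonds. Throughout, $q\ge3$ and $d\ge2$.

A \emph{periodic lattice} is a graph drawn in $\mathbb R^d$ and invariant under $d$ independent translations, with a finite unit cell. Bonds may cross, unless the lattice is called \emph{planar}. A \emph{limit-periodic lattice} has bonds of bounded length and a bounded number of sites per unit cube, and each of its bounded patches repeats periodically in $d$ directions. The period may depend on the patch. Like quasicrystals, such lattices have long-range order without being periodic in general.

In mixed percolation at the point $w=(s,b)\in Q=(0,1]^2$, sites are open with probability $s$ and bonds with probability $b$, independently. We give every site and bond an independent uniform label in $[0,1]$, and declare it open when the label is below $s$ or $b$ respectively. The \emph{percolation region} $U(G)$ of an infinite graph $G$ is the set of $w$ at which an infinite open cluster exists. Thus
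\[
p_b=\inf\{b:(1,b)\in U(G)\},\qquad p_s=\inf\{s:(s,1)\in U(G)\}.
\]

A \emph{link} is a finite graph with two marked sites, its entry and its exit. Its \emph{transmission} $T(w)$ is the probability that the exit is open and joined to the entry, given that the entry is open. A link is \emph{admissible} if it has coordination at most $q$, and its entry and exit together have at most $q$ bonds. Three links will be used often.
\begin{itemize}
\item The \emph{plain link} is a single bond, with $T=sb$.
\item The \emph{balanced link} has $k$ parallel bonds from the entry to a middle site, and $q-k$ from there to the exit. It is admissible, and $T=s^2g(b)^2$.
\item The \emph{reinforced link} is a bond in parallel with $n$ paths of two bonds. It is simple and planar, and $T=s[1-(1-b)(1-sb^2)^n]$.
\end{itemize}

\section{Two effective variables}

Earlier attempts to describe the boundary of $U(G)$ interpolate between $p_b$ and $p_s$ [11, 12]. Tarasevich and van der Marck [12] suggested that these two numbers fix the whole curve. We describe it instead through the variables
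\begin{equation}
u=sb,\qquad v=s\,g(b).
\end{equation}
A set $U\subset Q$ is \emph{increasing} if $w\in U$, $u(w')\ge u(w)$ and $v(w')\ge v(w)$ imply $w'\in U$.

The next lemma is essentially contained in [7, 8], and the method of proof is that of [8]. We include it for completeness.

\medskip\noindent\textbf{Lemma 1.} \emph{If $G$ has coordination at most $q$, then $U(G)$ is increasing, lies in $\{u>1/(q-1)\}$, and is a countable union of compact sets.}

\medskip\noindent\emph{Proof.} Fix a site $o$ and a ball around it. Keep $o$ and the exterior of the ball open, and call them terminals. Let $P(s,b)$ be the probability that they are joined. By Russo's formula, $s\partial_sP$ and $b\partial_bP$ are the mean numbers of open pivotal interior sites and of open pivotal bonds.

Along an open path from $o$, the far end of a pivotal bond is either a pivotal site or the exterior. Hence
\begin{equation}
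b\partial_bP\le s\partial_sP+P. \label{ham}
\end{equation}

Next, condition on everything except an interior site $x$ and its bonds. If the terminals are already joined, neither $x$ nor its bonds are pivotal. Otherwise let $i$ and $j$ count the bonds from $x$ to the open clusters of the two terminals, so that $i+j\le q$. The conditional probability of connection is $sf_if_j$, and only $i,j\ge1$ matters. The site $x$ contributes $sf_if_j$ to $s\partial_sP$. Its bonds contribute $sf_if_j[\phi(i)+\phi(j)]$ to $b\partial_bP$, where
\[
\phi(i)=\frac{bf_i'}{f_i}=\frac b{1-b}\,\frac i{e^{ti}-1},\qquad e^{-t}=1-b .
\]
This function is decreasing and convex in $i$. Therefore $\phi(i)+\phi(j)\ge\phi(k)+\phi(q-k)=2bg'/g$. Summing over $x$ counts each bond at most twice, so
\begin{equation}
\partial_bP\ge (g'/g)\,s\partial_sP. \label{cs}
\end{equation}

By (\ref{ham}), $P/b$ is nonincreasing in $b$ at fixed $u$. By (\ref{cs}), $P$ is nondecreasing in $b$ at fixed $v$. Both statements pass to the limit of large balls. Now let $w=(s,b)\in U(G)$, and let $w'=(s',b')$ have $u$ and $v$ at least as large. Move from $b$ to $b'$, at fixed $u$ if $b'\le b$ and at fixed $v$ otherwise. We stay in $U(G)$ and arrive at a site probability at most $s'$. So $w'\in U(G)$.

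When a cluster is explored, each new site offers at most $q-1$ bonds. Each of these adds a site with conditional probability at most $u$. The dominating branching process dies out if $(q-1)u\le1$.

Finally, the percolation probability $\theta(w)$ is a decreasing limit of continuous functions. So the sets $\{\theta\ge1/n\}\cap[1/n,1]^2$ are compact, and their union is $U(G)$. $\square$

\section{Blocks and walls}

Our lattices consist of well-connected blocks, separated by walls made of many long parallel chains. A wall turns a small difference in transmission into a sharp switch, as in the series--parallel amplification of Moore and Shannon [13]. Different switches are installed at different length scales.

We first need a Peierls estimate. Let each point of the box $\{1,\dots,R\}^d$ be good or bad, and measure distances in the maximum norm. We use two settings.
\begin{itemize}
\item Paths use nearest neighbors, and an \emph{obstacle} is a set of bad points connected by steps of distance one.
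\item The box is a patch of the triangular lattice, obtained for $d=2$ by adding parallel diagonals. Paths and obstacles both use its bonds.
\end{itemize}
Let $F_x(r)$ be the event that, for each $m\le r$, no obstacle of $m$ points comes within distance $m$ of $x$. It depends only on the points within distance $2r$ of $x$. Put $F_x=F_x(\infty)$. If each point belongs to an obstacle of $m$ points with probability at most $\pi_m$, then
\begin{equation}
\Pr(F_x^c)\le\sum_{m\ge1}(2m+1)^d\pi_m,\qquad
\Pr(F_x(r)\setminus F_x)\le\sum_{m>r}(2m+1)^d\pi_m. \label{tail}
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{On $F_x\cap F_y$, a good path joins $x$ to $y$ in the box.}

\medskip\noindent\emph{Proof.} Both points are good. Suppose they are not joined. Let $S$ be the part of the outer boundary of the good cluster of $x$ that is visible from $y$. It consists of bad points and separates $x$ from $y$. By [14, Lemma 2], such a boundary is connected in any larger graph in which the cycles of a generating set are cliques. Here the cycles are the unit squares or the triangles, so $S$ is an obstacle.

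Let $m=|S|$. The parts of the box within distance $m$ of $x$ and of $y$ avoid $S$, which forces $m<R-1$. At least $m+1$ hyperplanes $z_1={\rm const}$ meet the first part, so one of them avoids $S$. Likewise some hyperplane $z_2={\rm const}$ meets the second part and avoids $S$. These hyperplanes intersect, so $S$ does not separate $x$ from $y$. $\square$

\medskip
A \emph{block} is a finite graph drawn in a cube, with $M$ marked sites, called \emph{ports}, on each face. Ports on opposite faces face each other. When coordination is bounded by $q$, ports have at most $q-1$ bonds.

Let $K\subset Q$ be compact. A block is \emph{$(c,\epsilon)$-reliable} if, for each $w\in K$, its labels determine the following events:
\begin{itemize}
\item mutually independent events $A_z$, one for each port $z$, each of probability at least $c$;
\item an event $\Omega$ of probability at least $1-\epsilon$, on which all ports $z$ satisfying $A_z$ lie in one open cluster of the block, called its \emph{core}.
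\end{itemize}
A \emph{medium} for $K$ is a number $c>0$ together with a $(c,\epsilon)$-reliable block for every $M$ and every $\epsilon>0$.

\medskip\noindent\textbf{Lemma 3.} \emph{(i) If $K\subset\{u>1/(q-1)\}$, there is a medium of simple blocks with coordination at most $q$. (ii) If $d=2$ and $K\subset\{s>1/2\}$, there is a medium of simple planar blocks with ports on the outer face.}

\medskip\noindent\emph{Proof of (i).} We adapt the sprinkling argument of Alon, Benjamini and Stacey [15]. By compactness there are $\rho>0$ and $J$ points $(\sigma,\beta)$ with $\sigma\beta>1/(q-1)$, such that each $(s,b)\in K$ has $s\ge\sigma+2\rho$ and $b\ge\beta+2\rho$ for one of them. For such a point, let $\omega$ and $\omega'$ be the configurations at $(\sigma,\beta)$ and $(\sigma+\rho,\beta+\rho)$.

Take a simple $q$-regular graph $H$ with $N$ sites and no cycle shorter than $2r+2$, in which every set $S$ of at most $N/2$ sites has at least $h|S|$ outgoing bonds. Such graphs exist for every $r$ and arbitrarily large $N$, with $h>0$ depending only on $q$ [16]. Call a site \emph{heavy} if its $\omega$-cluster has at least $r$ sites.

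Fix $\gamma>0$. We claim that for large $r$, with probability tending to one as $N\to\infty$, all but $\gamma N$ heavy sites lie in one $\omega'$-cluster. If not, the heavy $\omega$-clusters split into two families, each with at least $\gamma N/3$ sites, that are not joined in $\omega'$. Given $\omega$, there are at most $2^{N/r}$ splittings.

For each splitting, Menger's theorem gives at least $h\gamma N/3$ bond-disjoint paths between the two families. As $H$ has $qN/2$ bonds, at least half of these paths have length at most $D=3q/(h\gamma)$. Each site lies on at most $q$ of them, so at least $h\gamma N/[6q(D+1)]$ short paths can be chosen site-disjoint. Given $\omega$, they are $\omega'$-open independently, each with probability at least $\rho^{2D+1}$. The failure probability is thus at most $2^{N/r}e^{-\kappa N}$, with $\kappa>0$ independent of $r$. The claim follows for $r>\kappa^{-1}\ln2$.

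Choose $2dM$ ports independently and uniformly in $H$. The probability that two heavy ports are not $\omega'$-joined is at most $2dM\gamma+o(1)$. With probability $1-o(1)$, the ports are at mutual distances above $2r+2$. So for large $N$ some fixed choice has this spacing, and has failure probability at most $4dMJ\gamma$ at all $J$ points.

Delete one bond at each port. In the resulting graph, let $A_z$ say that $z$ is heavy, and let $\Omega$ say that all heavy ports are $\omega'$-joined. Deleting these bonds amounts to conditioning their labels to exceed $\beta+\rho$, an event of probability at least $\rho^{2dM}$. Hence $\Pr(\Omega^c)\le4dMJ\gamma\rho^{-2dM}$. This is below $\epsilon$ if $\gamma$ was chosen small enough.

The events $A_z$ depend on disjoint balls, which are trees. Their probability is at least $\sigma$ times the survival probability of a branching process with Binomial$(q-1,\sigma\beta)$ offspring. The minimum $c>0$ of this bound over the $J$ points does not depend on $M$ or $\epsilon$. We may assume $\epsilon<c^2$. Then all ports lie in one component, and we discard any other.

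\medskip\noindent\emph{Proof of (ii).} Let $s_0>1/2$ and $b_0>0$ be the minima of $s$ and $b$ on $K$. In a triangular patch, call a site bad if its label is at least $s_0$. Site percolation on the triangular lattice has threshold $1/2$, and subcritical cluster sizes have exponential tails [17]. So we may take $\pi_m$ exponentially small.

The event $F_x$ is an intersection over $m$ of increasing events. The $m$th has probability at least $s_0^{(2m+1)^2}$, and also at least $1-(2m+1)^2\pi_m$. Harris' inequality gives $\Pr(F_x)\ge c>0$, uniformly in $x$ and $R$.

Place the ports on the sides, more than $4r$ apart, and put $A_z=F_z(r)$. By (\ref{tail}), for large $r$ the event that $F_z(r)$ implies $F_z$ at every port has probability at least $1-\epsilon/2$. Now replace each bond of the patch by a reinforced link. Such a link lacks an open route between its ends with probability at most $(1-s_0b_0^2)^n$. For large $n$, all of them have a route with probability at least $1-\epsilon/2$. Let $\Omega$ be the intersection of these two events and apply Lemma 2. $\square$

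\medskip
A \emph{chain} consists of $\ell$ copies of a link, each exit being identified with the next entry, with one further bond at each end. These two bonds attach it to two ports. If the ports are open, the chain joins them with probability $t(w)=sb^2T(w)^\ell$, and we then call it open. Admissible links keep the coordination at most $q$. A \emph{wall} is a finite list of chains.

Say that a point $w_0$ is \emph{separated} from $K$ by a family of links if, for every $w\in K$, some link of the family has $T(w)>T(w_0)$.

\medskip\noindent\textbf{Lemma 4.} \emph{If $w_0$ is separated from $K$, then for any $\delta,L>0$ there is a wall with $\sum t(w_0)\le\delta$ and $\sum t(w)\ge L$ for all $w\in K$. The sums run over its chains.}

\medskip\noindent\emph{Proof.} By compactness there are links $1,\dots,I$, numbers $\tau_j\in(0,1)$ and $\lambda>1$ such that $T_j(w_0)\le\tau_j/\lambda$ for all $j$, while each $w\in K$ has $T_j(w)\ge\lambda\tau_j$ for some $j$. For each $j$ take $\lceil\tau_j^{-\ell}\rceil$ chains made of $\ell$ copies of link $j$. The first sum is at most $2I\lambda^{-\ell}$, and the second is at least $sb^2\lambda^\ell$. Take $\ell$ large. $\square$

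\medskip\noindent\textbf{Proposition 5.} \emph{Let $K$ have a medium, and let each of the points $w_1,w_2,\dots$ be separated from $K$. Then there is a graph, built from copies of one block of the medium and from chains of the separating links, that percolates at every point of $K$ and at none of the $w_n$.}

\emph{It is a periodic lattice in dimension $d$ if there are finitely many $w_n$. Otherwise it is limit-periodic, provided finitely many different links are used. It is simple, or has coordination at most $q$, if the block and links are simple, or respectively have this bound and are admissible. It is planar for the blocks of Lemma 3(ii) with plain and reinforced links.}

\medskip\noindent\emph{Proof.} \emph{Step 1: arrays.} We construct successive media with constants $c_n\ge c/2$, starting from the given one with $c_1=c$. Put
\[
\pi_m(\epsilon)=(e3^d)^m[(2d+1)\epsilon]^{m/5^d},\qquad \delta=\frac1{d\,2^{d+2}} .
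\]
At stage $n$, choose $\epsilon_n$ so small that
\[
\eta_n=\sum_m(2m+1)^d\pi_m(\epsilon_n)\le c\,2^{-n-1}.
\]
Let wall $n$ be given by Lemma 4 for the point $w_n$, with this $\delta$ and $L=4c^{-2}\ln(1/\epsilon_n)$. Say it has $M_n$ chains. From the $n$th medium take a $(c_n,\epsilon_n)$-reliable block $B_n$ with $M_n+1$ ports per face.

Form a cubic array of $R^d$ copies of $B_n$, with $R\ge3$. Join neighboring copies by wall $n$, attached at facing ports. One port on each face remains spare.

Fix $w\in K$. Call a wall \emph{passable} if it has an open chain whose two ports satisfy their events $A_z$. By independence, this fails with probability at most $\exp(-c_n^2\sum t(w))\le\epsilon_n$. Call a copy \emph{good} if it satisfies $\Omega$ and all its walls in the array are passable. The cores of neighboring good copies are joined.

A copy is bad with probability at most $(2d+1)\epsilon_n$, and copies at mutual distances at least 3 are independent. At most $(e3^d)^m$ connected sets of $m$ points contain a given point, and each includes at least $m/5^d$ points at mutual distances at least 3. Hence (\ref{tail}) holds with $\pi_m(\epsilon_n)$. In particular $\Pr(F_x^c)\le\eta_n$.

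\emph{Step 2: large arrays form the next medium.} Given $M$ and $\epsilon$, select $M$ boundary copies on each face of the array, in facing positions and at mutual distances above $4r+2$. Their spare outer ports are the ports of the array. For such a port $z$ in the copy $x$, put $A_z'=A_z\cap F_x(r)$. These events are independent, and have probability at least $c_{n+1}=c_n-\eta_n\ge c/2$.

Let $\Omega'$ say that $F_x(r)$ implies $F_x$ for every selected copy. By (\ref{tail}) it has probability at least $1-\epsilon$ for large $r$. On $\Omega'$, Lemma 2 joins all the ports satisfying $A_z'$. This defines medium $n+1$.

Regard $B_n$ as an inner copy of $B_{n+1}$, and let $G$ be the union of the $B_n$. If there are only $n_0$ points $w_n$, stop at stage $n_0$ and let $G$ be the infinite array of copies of $B_{n_0}$.

\emph{Step 3: percolation on $K$.} With probability at least $1-\sum\eta_n\ge1/2$, the event $F$ holds for every $n$ at the position of $B_n$ inside $B_{n+1}$. Then each $B_{n+1}$ is good. So its core contains a port satisfying $A'_z$, and the copy of $B_n$ carrying this port satisfies $F$. By Lemma 2, the core of $B_n$ is contained in that of $B_{n+1}$. The union of the cores is an infinite cluster.

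In the periodic case, Lemma 2 joins any two copies of $B_{n_0}$, however distant, with probability at least $1-2\eta_{n_0}\ge1/2$. This also gives an infinite cluster.

\emph{Step 4: no percolation at $w_n$.} The graph $G$ is tiled by copies of $B_n$. Group together the copies that touch across faces of copies of $B_{n+1}$. (At the last stage of a periodic lattice, each copy is its own group.) A group has at most $2^d$ copies, and every chain of a later wall joins two copies of the same group. A cluster can therefore leave a group only through a copy of wall $n$.

A group has at most $2d\,2^d$ such walls. At $w_n$, each contains an open chain with probability at most $\delta$, independently. The mean number of self-avoiding open paths through $j$ walls, from a given group, is at most $(2d\,2^d\delta)^j=2^{-j}$. All clusters are finite.

\emph{Step 5: geometry.} Draw the copies of $B_1$ and of wall 1 in the cells of the unit grid. For $n\ge2$, wall $n$ is chosen before $B_n$. We can therefore put the ports of $B_n$ farther from each other, and from the edges of their face, than the length of the chains. Draw each chain as a hairpin along the common face of the two blocks, advancing one unit per link.

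Bond lengths are then bounded, and each unit cell meets a bounded number of links. Every bounded patch lies inside some $B_n$, whose interior repeats periodically. In the planar case the chains occupy disjoint strips in the corridors between blocks, so no bonds cross. $\square$

\section{The results}

The first theorem is the converse of Lemma 1.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $U\subset Q$ be nonempty.}

\emph{(a) $U$ is the percolation region of a graph with coordination at most $q$ if and only if it is increasing, lies in $\{u>1/(q-1)\}$, and is a countable union of compact sets.}

\emph{(b) If such a $U$ is compact, the graph can be a limit-periodic lattice of any dimension $d\ge2$.}

\emph{(c) For the same compact $U$ and any finite set $X\subset Q\setminus U$, some periodic lattice of dimension $d$ and coordination at most $q$ percolates on $U$ and nowhere on $X$.}

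\medskip\noindent\emph{Proof.} Let $U$ be compact and increasing, and let $w_0\notin U$. Every $w\in U$ has $u(w)>u(w_0)$ or $v(w)>v(w_0)$. The plain and balanced links have transmissions $u$ and $v^2$, so they separate $w_0$ from $U$. Lemma 3(i) and Proposition 5 give (c).

For (b), let the $w_n$ be all rational points of $Q\setminus U$. This set is relatively open, so each of its points lies below some $w_n$ in both $s$ and $b$. The lattice thus percolates exactly on $U$.

Necessity in (a) is Lemma 1. For sufficiency write $U=\bigcup K_j$ with $K_j$ compact and nonempty. The smallest increasing set containing $K_j$ is compact and lies in $U$. By (b), it is the percolation region of a lattice $G_j$. Join an unused port of $G_j$ to the $j$th site of a half-line. The half-line percolates only at $(1,1)$, which belongs to $U$. So the resulting graph has region $U$. $\square$

\medskip
In particular, $p_b$ and $p_s$ do not fix the critical curve. If they satisfy (\ref{region}) with $p_b>1/(q-1)$, both sets
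\[
\{u\ge p_b\}\cap\{v\ge p_s\}\qquad\hbox{and}\qquad\{u\ge p_s\}\cup\{v\ge g(p_b)\}
\]
are percolation regions with these thresholds. Take $q=4$, $p_b=0.5$ and $p_s=0.6$, close to the values of the square lattice. At $b=0.7$, the critical value of $s$ is $5/7\approx0.714$ for the first set and $75/91\approx0.824$ for the second.

We turn to the pairs of thresholds. For simple lattices the upper boundary is expressed through finite graphs. Define
\begin{equation}
\sigma_q(b)=\sup\{s:\ T(s,1)\le T(1,b)\hbox{ for some simple admissible link}\}.
\end{equation}
This function is nondecreasing, and the plain link gives $\sigma_q(b)\ge b$. Let $\Sigma_q(b)$ be its limit from the right, with $\Sigma_q(1)=1$.

\medskip\noindent\textbf{Theorem 2.} \emph{The closure of the set of pairs $(p_b,p_s)$ is as follows.}

\emph{(a) For periodic lattices of dimension $d$ and coordination at most $q$, it is the region (\ref{region}). Each point of it with $p_b>1/(q-1)$ is attained by a limit-periodic lattice.}

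\emph{(b) For simple periodic lattices of dimension $d$ and coordination at most $q$, it is}
\[
1/(q-1)\le p_b\le p_s\le\Sigma_q(p_b).
\]
\emph{This region does not depend on $d$, and it contains the pair of every simple graph with coordination at most $q$.}

\emph{(c) For simple planar periodic lattices, of any coordination, it is}
\[
0\le p_b\le p_s\le1,\qquad p_s\ge1/2 .
\]
\emph{Each point with $p_b>0$ and $1/2<p_s<1$ is attained by a simple planar limit-periodic lattice.}

\medskip\noindent\emph{Proof of realization.} To realize a pair $(b,s)$ with $b\le s$, take $K=\{(1,b),(s,1)\}$. We must separate from $K$ the points $(1,b')$ with $b'<b$, and $(s',1)$ with $s'<s$.

The plain link separates the first kind, since $b'<b\le s$. For any link, $T(\cdot,1)$ is strictly increasing. So the second kind is separated by any link with $T(s',1)<T(1,b)$. Such a link exists in each case:
\begin{itemize}
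\item in (a), the balanced link, since $s'<s\le g(b)$;
\item in (b), by the definition of $\sigma_q$, whenever $s\le\sigma_q(b)$;
\item in (c), a reinforced link with $1-(1-b)(1-b^2)^n\ge s$, whenever $b>0$ and $s<1$.
\end{itemize}
Lemma 3 supplies a medium when $b>1/(q-1)$ in (a) and (b), and when $s>1/2$ in (c).

Proposition 5 with the two points $(1,b-\eta)$ and $(s-\eta,1)$ gives a periodic lattice whose thresholds are within $\eta$ of $(b,s)$. The pairs just treated are dense in the three regions. In (a) and (c) only two links are needed. Taking all rational $b'<b$ and $s'<s$ then gives a limit-periodic lattice with thresholds exactly $(b,s)$.

\medskip\noindent\emph{Proof of the bounds.} By Lemma 1, percolation at $(s,1)$ implies percolation at $(1,s)$. Percolation at $(1,b)$ implies $b>1/(q-1)$ and percolation at $(g(b),1)$. This proves (\ref{region}).

On a planar graph, site percolation with $s\le1/2$ has either no infinite cluster or infinitely many [18]. On a periodic lattice there is at most one [19]. Hence $p_s\ge1/2$ in (c).

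It remains to prove $p_s\le\Sigma_q(p_b)$ for a simple graph. We may assume $p_b<1$. Let $b>p_b$ and $s<p_s$. At $(1,b)$, an infinite open path leaves a given site $o$ through some particular bond with probability $\theta>0$. If $o$ has $q$ bonds, delete one of the others.

Take a large ball around $o$, and a block of Lemma 3(i) for $K=\{(1,b)\}$, with $\epsilon=c^2/2$ and sufficiently many ports. Redirect each bond leaving the ball to a different port. Attach a new entry site to $o$ and a new exit site to one more port, each by a single bond. This is a simple admissible link.

At $(1,b)$, the site $o$ reaches some port through the ball with probability at least $\theta$. Given the configuration outside the block, this port and the exit port are both in the core with probability at least $c^2-\epsilon$. So $T(1,b)\ge b^2\theta c^2/2$, whatever the radius of the ball. On the other hand $T(s,1)\to0$ as the radius grows, because $s<p_s$. Hence $s\le\sigma_q(b)$. Let $s\uparrow p_s$ and $b\downarrow p_b$. $\square$

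\medskip
We can now measure the accuracy of any law of the type proposed in [2]. A \emph{law with $m$ classes} is a set of $m$ curves in the $(p_b,p_s)$ plane, along each of which both thresholds are nondecreasing. Equation (1), with $q_{\rm eff}$ as parameter, is such a law with $m\le2$. The \emph{error} of a law is the supremum, over lattices, of the maximum-norm distance from $(p_b,p_s)$ to the nearest curve. Both the class and the parameter may thus be fitted to each lattice.

\medskip\noindent\textbf{Theorem 3.} \emph{For each family of periodic lattices in Theorem 2, the least error of a law with $m$ classes is exactly $W/(4m)$, where $W$ is the maximum of $p_s-p_b$ on the corresponding region.}

\medskip\noindent\emph{Proof.} The lines $p_s-p_b=(2j-1)W/(2m)$, for $j=1,\dots,m$, have error at most $W/(4m)$.

Conversely, let $(b_0,s_0)$ attain $W$. The region contains the segment $(b_0+t,s_0-t)$, $0\le t\le W/2$. This holds in (a) and (b) because the upper boundary is nondecreasing, and in (c) because $(b_0,s_0)=(0,1)$.

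Suppose a law has error below $\epsilon$. By density, every point of the segment is within $\epsilon$ of one of its curves. If two values of $t$ differ by more than $2\epsilon$, their points cannot both be within $\epsilon$ of the same curve, since one threshold would rise along it while the other falls. Hence $2m\epsilon\ge W/2$. $\square$

\medskip
In case (a), elementary maximization gives $W=(1-1/k)k^{-1/(k-1)}$ for $q=2k$. For $q=3$ it gives $W=(2-y^2)(y-1)$ with $y=(1+\sqrt7)/3$. In case (c), $W=1$. The resulting errors are listed in Table 1.

In case (b), any link gives a lower bound. A bond followed by a triangle, a triangle alone, and a tetrahedron give respectively
\[
\Sigma_3(b)\ge b\sqrt{1+b-b^2},\qquad \Sigma_4(b)\ge b+b^2-b^3,
\]
\[
\Sigma_6(b)\ge b+2b^2-7b^4+7b^5-2b^6 .
\]
At $b=0.7$, $2/3$ and $0.6$, these yield $W\ge0.07$, $W\ge4/27$ and $W>0.263$. So even for simple lattices with at most four neighbors, every law with two classes has error at least $1/54$. The accuracy $0.01$ of [2] cannot hold for all lattices, whatever constants are used in Eq. (1).

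Local averages do not help. Attaching a finite graph to an unused port by one bond does not change $U(G)$. If a large piece of a given periodic lattice of the same family is attached in every unit cell, the mean coordination becomes as close as we wish to that of the given lattice. So do the frequencies of neighborhoods of any fixed radius. No formula depending continuously on such averages can be universal.

\section{Conclusion}

A single effective coordination number does not describe both thresholds of a general lattice. What holds universally is monotonicity in the two variables $u=sb$ and $v=s\,g(b)$, together with the Bethe bound. Theorem 1 shows that the critical curve obeys no further law. Theorem 2 shows that the dimension imposes no further restriction on the thresholds, while planarity imposes only $p_s\ge1/2$ when the coordination is free.

The lattices built here have large unit cells. Equation (1) may therefore remain a useful interpolation for small cells, which our results do not address. Two questions remain open. We have no closed form for $\Sigma_q$, which lies between the bounds above and $g$. We also have not determined the region for lattices that are both planar and of prescribed maximal coordination.

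\section*{References}
\noindent
1. S. Galam and A. Mauger, Phys. Rev. E \underline{53}, 2177 (1996).\\
2. S. Galam and A. Mauger, Phys. Rev. E \underline{56}, 322 (1997); cond-mat/9706304.\\
3. F. Babalievski, Comment on Ref. 2, cond-mat/9711164.\\
4. J. C. Wierman, Phys. Rev. E \underline{66}, 027105 (2002).\\
5. J. C. Wierman, Discrete Appl. Math. \underline{129}, 545 (2003).\\
6. M. Elisov, arXiv:2610.31190 (2026).\\
7. J. M. Hammersley, Math. Proc. Camb. Phil. Soc. \underline{88}, 167 (1980).\\
8. L. Chayes and R. H. Schonmann, Ann. Appl. Probab. \underline{10}, 1182 (2000).\\
9. G. R. Grimmett and A. M. Stacey, Ann. Probab. \underline{26}, 1788 (1998).\\
10. J. van den Berg, J. Phys. A \underline{15}, 605 (1982).\\
11. M. Yanuka and R. Englman, J. Phys. A \underline{23}, L339 (1990).\\
12. Yu. Yu. Tarasevich and S. C. van der Marck, Int. J. Mod. Phys. C \underline{10}, 1193 (1999).\\
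13. E. F. Moore and C. E. Shannon, J. Franklin Inst. \underline{262}, 191 (1956).\\
14. \'A. Tim\'ar, Proc. Amer. Math. Soc. \underline{141}, 475 (2013).\\
15. N. Alon, I. Benjamini and A. Stacey, Ann. Probab. \underline{32}, 1727 (2004).\\
16. B. Bollob\'as, Eur. J. Combin. \underline{1}, 311 (1980); \underline{9}, 241 (1988).\\
17. H. Kesten, \emph{Percolation Theory for Mathematicians} (Birkh\"auser, Boston, 1982).\\
18. A. Glazman, M. Harel and N. Zelesko, \emph{Planar percolation and the loop $O(n)$ model}, preprint (2025).\\
19. R. M. Burton and M. Keane, Commun. Math. Phys. \underline{121}, 501 (1989).

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Family & $W$ & one class & two classes & classes for $0.01$\\
\hline
$q=3$ & 0.1126 & 0.028 & 0.014 & 3\\
$q=4$ & 0.2500 & 0.063 & 0.031 & 7\\
$q=6$ & 0.3849 & 0.096 & 0.048 & 10\\
$q=8$ & 0.4725 & 0.118 & 0.059 & 12\\
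$q=12$ & 0.5824 & 0.146 & 0.073 & 15\\
\hline
simple planar & 1 & 0.250 & 0.125 & 25\\
\hline
\end{tabular}
\end{center}
\caption{Least error of a one-parameter law with one or two classes, and least number of classes giving error at most $0.01$. The entries are rounded values of the formulas in Section 5. The first five rows allow multiple bonds and hold in every dimension $d\ge2$.}
\end{table}

\end{document}
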